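# Uniqueness for the two-dimensional Euler equation at and below $C^{1,1/2}$ boundary regularity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We ask whether the motion of an ideal fluid in a plane container with a rough wall is determined by its initial state. When the wall is smooth and the vorticity is bounded, Yudovich [17] showed that it is. When the wall is of class $C^{1,\alpha}$, the velocity is in general only Hölder continuous up to the wall, and his argument breaks down. Agrawal and Nahmod [2] recovered uniqueness for $\alpha>1/2$ and left open the range $0<\alpha\le 1/2$.

In this paper we settle the endpoint: bounded vorticity has a unique evolution in every bounded simply connected $C^{1,1/2}$ domain. We then go below $1/2$ for Hölder continuous data. For Lipschitz initial vorticity, uniqueness holds for all time if $\alpha>1/3$. If the vorticity also has one sign, it holds for all time if $\alpha>1/8$, and for a short time for every $\alpha>0$. The vorticity need not be constant near the wall, and the competing solution is only assumed to have bounded vorticity.

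The method comes from Córdoba's work [7] on hyperbolic saddles in the quasi-geostrophic equation. He uses a coordinate $\rho$ that labels a family of curves, together with the time $\sigma$ needed to travel along them with velocity $\nabla^\perp\rho$. He then controls the approach of two neighboring curves by the difference of the stream function between them. We apply both devices to the curves that run alongside the wall.

## 2. The Euler equation in conformal coordinates

Throughout, $\Omega$ is a bounded simply connected domain of class $C^{1,\alpha}$, with $0<\alpha<1$. The equation is
$$\partial_t\omega+\operatorname{div}(u\omega)=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega,\qquad \psi|_{\partial\Omega}=0,\tag{1}$$
where $\nabla^\perp=(-\partial_2,\partial_1)$. A *Yudovich solution* on $[0,T]$ is a bounded function $\omega$ that satisfies (1), with datum $\omega_0$, against test functions in $C_c^\infty([0,T)\times\Omega)$. A global one exists for every $\omega_0\in L^\infty$ [9].

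Let $\Psi:\mathbb D\to\Omega$ be a Riemann map, and put $b(z)=1-|z|$. By the Kellogg–Warschawski theorem [16, Section 3.3], $\Psi'$ is $C^\alpha$ and nonzero on the closed disc. Hence $|\Psi''|\le Cb^{\alpha-1}$. We regard $\omega$ and $\psi$ as functions on $\mathbb D$. With $J=|\Psi'|^2$,
$$\psi(\zeta)=\int_{\mathbb D}G(\zeta,z)\,\omega(z)J(z)\,dz,\qquad G(\zeta,z)=\frac1{2\pi}\log\left|\frac{\zeta-z}{1-\zeta\bar z}\right|,$$
and the particles move with velocity $\nabla^\perp\psi/J$.

Near the boundary we write $z=e^{iy}$, $y=y_1+iy_2$, and call $y_2$ the height. Set
$$F(y)=\Psi(e^{iy}),\qquad m=|F'|^2,\qquad v=\nabla_y^\perp\psi .$$
In these coordinates the particle velocity is $V=v/m$. For $0<y_2\le3$,
$$C^{-1}\le m\le C,\qquad |F''|+|\nabla m|\le Cy_2^{\alpha-1},\qquad \Delta m=4|F''|^2,\tag{2}$$
$$\operatorname{div}v=0,\qquad \operatorname{curl}v=m\omega,\qquad v_2|_{y_2=0}=0.\tag{3}$$

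Let $\Lambda(r)=1+|\log r|$. The function $r\Lambda(r)$ is increasing. We use three facts about any Yudovich solution.

(i) Since $J\omega$ is bounded, $\nabla\psi$ is bounded and has modulus of continuity $Cr\Lambda(r)$ on the closed disc. In particular $|v_2|\le Cy_2\Lambda(y_2)$.

(ii) Suppose $q>0$ and $|\dot q|\le Cq\Lambda(q)$ on $[0,T]$. If $q(t)$ is small at one time, then $q\le Cq(t)^p$ at all times, where $p=e^{-CT}$. By (i), no particle reaches the boundary in finite time, forward or backward. The velocity is log-Lipschitz on compact subsets of $\mathbb D$. Therefore its flow $X_t$ is a homeomorphism of $\mathbb D$ that preserves $J\,dz$, and $\omega(t)=\omega_0\circ X_t^{-1}$; see [10].

(iii) If $\omega_0\ge0$ is not identically zero, then $v_1\ge c>0$ for all times in a fixed strip $0\le y_2\le h_0$. Indeed, on the boundary
$$v_1=\frac1{2\pi}\int\frac{1-|z|^2}{|\zeta-z|^2}\,\omega J\,dz .$$
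The measure $\omega J\,dz$ has fixed mass and bounded density, so this integral has a positive lower bound. The bound extends to a strip by (i).

## 3. Earlier results

One approach to rough domains is to find those in which the estimates of the smooth theory survive. This covers otherwise regular domains with finitely many corners of angle at most $\pi/2$ [4], [13], [8].

A second approach assumes that $\omega_0$ is constant near the boundary and shows that this property persists [12], [14], [10], [11]. The result of Han and Zlatoš [10] includes all $C^{1,\alpha}$ domains. An obtuse corner is treated in [1], under conditions on the sign and the support of $\omega_0$.

The closest work is [2]. It proves uniqueness for all bounded data under three conditions on $\Psi$. For a $C^{1,\alpha}$ domain these reduce to
$$\int_{\mathbb D}|\Psi''|^2\,dz<\infty.\tag{4}$$
Condition (4) holds if $\alpha>1/2$, or if the $C^{1,\alpha}$ domain is convex. The proof in [2] uses a normalized form of the variable $\sigma$, and (4) serves to make that change of variables bi-Lipschitz. In our setting it is not bi-Lipschitz.

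As regards the class of solutions, uniqueness is now known to fail, even in the whole plane, for unbounded vorticity lying in every finite $L^p$ [5], [6].

## 4. Uniqueness theorems

*Definition* 1. The domain $\Omega$ has *logarithmic energy* if there is a constant $C$ such that
$$\int_{\{z/|z|\in I,\ |z|<1-\delta\}}|\Psi''|^2\,dz\le C$$
for every $0<\delta<1/2$ and every arc $I$ of the unit circle of length at most $1/\log(1/\delta)$.

*Remark* 1. This follows from (4). It also holds when $\alpha=1/2$, because then $|\Psi''|^2\le C/b$.

*Remark* 2. For small $c>0$, the formula $\Psi'=1+c\sum_k2^{-k\alpha}z^{2^k}$ defines a $C^{1,\alpha}$ domain. It violates (4) whenever $\alpha\le1/2$.

THEOREM 1. *Let $\Omega$ be of class $C^{1,\alpha}$ for some $\alpha>0$, with logarithmic energy. Then every $\omega_0\in L^\infty(\Omega)$ has exactly one Yudovich solution, for all time.*

COROLLARY 1. *Yudovich solutions are unique in every bounded simply connected $C^{1,1/2}$ domain.*

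THEOREM 2. *Let $1/3<\alpha<1/2$ and $\omega_0\in C^{0,\gamma}(\overline\Omega)$, with $1-2\alpha<\gamma\le1$. Then the Yudovich solution is unique for all time.*

THEOREM 3. *Let $0<\alpha<1/2$ and $\omega_0\in C^{0,\gamma}(\overline\Omega)$, with $1-2\alpha<\gamma\le1$. Assume that $\omega_0$ does not change sign. Then the Yudovich solution is unique on some interval $[0,T_0]$, $T_0>0$. It is unique for all time in each of the following cases:*

(a) $\alpha\ge1/4$;

(b) $8\alpha\gamma>1$;

(c) $\omega_0$ *is constant on* $\partial\Omega$.

The statements about Lipschitz data in Section 1 are the case $\gamma=1$.

From now on we fix one global solution $\omega$ and a time $T$. Constants may depend on $\Omega$, $\omega$, $T$ and the exponents. They do not depend on the parameters $s,h,\delta,\lambda,E,L,M$ introduced below.

## 5. Trajectories under a change of variables

We treat two settings together.

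(A) $\Omega$ has logarithmic energy. We put $\beta=1$ and $n(y)=m(y+i\delta)$, where $0<\delta<1/2$.

(B) $\alpha<1/2$. We put $\beta=2\alpha$ and $n=m$.

Let $\Sigma=\{0<y_2<h_0\}$, with $h_0\le1$. Define
$$W=y_2^{\beta-1},\qquad |\xi|_*=|\xi_1|+W|\xi_2|,\qquad d(z,z')=|z-z'|+|b(z)^\beta-b(z')^\beta| .$$
In $\Sigma$ the distance $d$ is comparable to the length distance of $|\cdot|_*$. This length is realized by straight segments in the variables $(y_1,y_2^\beta)$. Away from the boundary, $d$ is comparable to the Euclidean distance. By (i), particles have bounded speed with respect to $d$.

Following [7, Section 5], we take $\rho=y_2$ and
$$\sigma(y)=\int_a^{y_1}n(r,y_2)\,dr,$$
where $a\in\mathbb R$ is a base point. When $n=m$, the variable $\sigma$ is the travel time along the level curves of $\rho$ in $\Omega$, and a particle crosses these curves at the rate $\dot\rho=\partial\psi/\partial\sigma$.

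LEMMA 1. *Suppose that $|y_1-a|\le R/\Lambda(\delta)$ in setting* (A), *or $|y_1-a|\le R$ in setting* (B). *Then, for $0<y_2\le1$,*
$$|\partial_2\sigma|+y_2|\partial_2^2\sigma|\le C_RW .$$

*Proof.* Take $\delta=0$ in (B). By the last identity in (2),
$$\partial_2^2\sigma=4\int_a^{y_1}|F''(r+iy_2+i\delta)|^2\,dr-\partial_1n(y)+\partial_1n(a,y_2).$$
The last two terms are $O(y_2^{\alpha-1})$, which is integrable in $y_2$. Also $\partial_2\sigma$ is bounded at $y_2=1$.

In (B) the first term is $O(y_2^{\beta-2})$, and we conclude by integrating in $y_2$.

In (A) we have $|F''|^2\le C(1+|\Psi''|^2)$. By Definition 1, the integral of the first term over $0<y_2<1$ is bounded. This bounds $\partial_2\sigma$. It remains to show that the first term is $O(1/\ell)$, where $\ell=y_2+\delta$. If $\ell\ge1/\Lambda(\delta)$, this follows from $|F''|\le C/\ell$. Otherwise, apply the mean value inequality to $|F''|^2$ on discs of radius $\ell/2$, and use Definition 1 again. ∎

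We shall compare the particles with the trajectories of an auxiliary field $U(t,y)$ on $[0,T]\times\Sigma$. Such fields are periodic in $y_1$, continuous together with $\nabla_yU$, and satisfy $|U|_*\le C$. We write $w=nU$.

*Definition* 2. Let $L\ge1$, and $L\ge\Lambda(\delta)$ in setting (A). We say that $U$ is *$L$-regular* on a subset of $\Sigma$ if there
$$|\nabla w_1|+|U_2|/y_2\le L$$
and one of the following holds throughout:

(I) $W|\partial_1U_2|+|\partial_2U_2|\le L$.

(II) $w=\nabla^\perp\varphi$ for a $C^2$ function $\varphi(t,y)$, with $w_1\ge c>0$ and $|\partial_tw_1|+W|\partial_tw_2|\le L$.

No bound on $\partial_2U_1$ is assumed. This derivative can be as large as $y_2^{\alpha-1}$.

LEMMA 2. *Let $y(t)$ be a trajectory of $U$ in a set where $U$ is $L$-regular. If $\dot\xi=\xi\cdot\nabla U$ along it, then*
$$|\xi(t)|_*\le Ce^{CL|t-t'|}|\xi(t')|_* .$$

*Proof.* Put $A=n\xi_1$. Since $U_1=w_1/n$,
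$$\dot A=\xi\cdot\nabla w_1+\partial_2n\,(U_2\xi_1-U_1\xi_2).\tag{5}$$
We define a second quantity $B$ such that $|A|+W|B|$ is comparable to $|\xi|_*$ and
$$|\dot A+U_1\,\partial_2n\,B|+W|\dot B|\le CL|\xi|_* .\tag{6}$$

*Case* (I). Take $B=\xi_2$. Then (6) follows from (5), the bound $|U_2\,\partial_2n|\le CLy_2^\alpha$, and (I).

*Case* (II). We measure the transverse separation by the stream function, taking
$$B=-\frac{\xi\cdot\nabla\varphi}{w_1}=\xi_2-\frac{w_2}{w_1}\xi_1 .$$
The comparability holds because $W|w_2|\le C$. Equation (5) becomes $\dot A+U_1\partial_2n\,B=\xi\cdot\nabla w_1$. The derivative of $\varphi$ along any trajectory is $\partial_t\varphi$. Differentiating this identity with respect to the initial point gives
$$\frac d{dt}(\xi\cdot\nabla\varphi)=\xi_1\,\partial_tw_2-\xi_2\,\partial_tw_1 .$$
The derivative of $w_1$ along the trajectory is $O(L)$. Thus (6) holds.

In both cases set $\hat A=A+B\,\partial_2\sigma$, with base point $a=y_1(t')$. Since $\partial_1\partial_2\sigma=\partial_2n$,
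$$\frac{d\hat A}{dt}=\big(\dot A+U_1\partial_2n\,B\big)+U_2B\,\partial_2^2\sigma+\dot B\,\partial_2\sigma .$$
As long as Lemma 1 applies, $|\hat A|+W|B|$ is comparable to $|\xi|_*$. Its derivative is $O(L|\xi|_*)$, by (6) and $|\dot W|\le LW$. In (B), Lemma 1 applies on all of $[0,T]$, and Gronwall's inequality ends the proof.

In (A), Lemma 1 applies for a time $1/L$, during which $|\xi|_*$ changes by a bounded factor. We then choose a new base point and repeat. At most $1+L|t-t'|$ steps are needed. ∎

Now let $y$ and $\tilde y$ be curves with $\dot y=U(t,y)+e$ and $\dot{\tilde y}=U(t,\tilde y)+\tilde e$. Then
$$d(y(t),\tilde y(t))\le Ce^{CL|t-t'|}d(y(t'),\tilde y(t'))+C\left|\int_{t'}^te^{CL|t-\tau|}\big(|e|_*+|\tilde e|_*\big)\,d\tau\right|.\tag{7}$$
Here we assume that the trajectories of $U$ issuing from the two curves, and from a shortest segment between $y(t')$ and $\tilde y(t')$, remain where $U$ is $L$-regular.

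This is Alekseev's formula [3]. If $\Phi_{t,\tau}$ is the flow of $U$, the curve $\tau\mapsto\Phi_{t,\tau}(y(\tau))$ has velocity $D\Phi_{t,\tau}\,e(\tau)$. Lemma 2 bounds its length, the length of the corresponding curve for $\tilde y$, and the length of the image of the segment.

## 6. Proof of Theorem 1

As in Marchioro and Pulvirenti [15], we compare the flows of two solutions. Section 5 estimates the displacement caused by a change of velocity. We now need the change of the stream function caused by a displacement of the vorticity. For a bounded function $g$ on $\mathbb D$, put
$$\operatorname{osc}(g,\lambda)=\sup\{|g(z)-g(z')|:\ b(z)\le\lambda,\ b(z')\le\lambda,\ d(z,z')\le\lambda\}.$$

LEMMA 3. *Let $0\le\kappa<1$ and $0<E\le1$. Let $\mu$ be $dz$ or $J\,dz$, and let $Y$ be a $\mu$-preserving homeomorphism of $\mathbb D$ with $d(Yz,z)\le E$ for all $z$. Assume that $\operatorname{osc}(g,\lambda)\le M\lambda^\kappa$ for $\lambda\ge E$, and set*
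$$\chi(\zeta)=\int G(\zeta,z)\big(g(Y^{-1}z)-g(z)\big)\,d\mu(z).$$
*Then, with $b=b(\zeta)$ and with $\partial_1$ denoting the angular derivative,*
$$|\nabla\chi|\le CME\big(1+(b+E)^\kappa\Lambda(E)\big),\tag{8}$$
$$|\partial_1\chi|\le CME\,b\,(b+E)^{\kappa-1}\Lambda(Eb).\tag{9}$$

*Proof.* Fix $\zeta$ and write $r=|\zeta-z|$. The kernel $k(z)=\nabla_\zeta G(\zeta,z)$ satisfies $|k|+r|\nabla k|\le C/r$. The angular derivative of $G$ in $\zeta$ is
$$-\frac1{2\pi}\operatorname{Re}\frac{iz(1-|\zeta|^2)}{(z-\zeta)(1-z\bar\zeta)} .$$
Since $|1-z\bar\zeta|\ge\max(r,b)$, it satisfies the same bounds with the extra factor $b/(r+b)$.

Use a smooth partition of unity to write $k=\sum k_\lambda$, over $\lambda=2^jE\le4$, $j\ge0$. The piece $k_E$ is supported in $r\le2E$, and the other pieces in $\lambda/2\le r\le2\lambda$.

Fix $\lambda\ge2E$. Put $\ell=\lambda+b$ and $Q=\{z\in\mathbb D:r\le3\lambda\}$. For $z,z'\in Q$,
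$$|g(z)-g(z')|\le M\big(3\ell+d(z,z')\big)^\kappa\le3M\ell^\kappa+M\ell^{\kappa-1}d(z,z').$$
Therefore the function
$$g_\lambda(z)=\inf_{z'\in Q}\big(g(z')+M\ell^{\kappa-1}d(z,z')\big)$$
satisfies $0\le g-g_\lambda\le3M\ell^\kappa$ on $Q$. Its Lipschitz constant for $d$ is at most $M\ell^{\kappa-1}$. Because $Y$ preserves $\mu$,
$$\int k_\lambda\,(g\circ Y^{-1}-g)\,d\mu=\int(k_\lambda\circ Y-k_\lambda)(g-g_\lambda)\,d\mu+\int k_\lambda\,(g_\lambda\circ Y^{-1}-g_\lambda)\,d\mu .$$
Both integrands vanish outside $Q$, and $|k_\lambda\circ Y-k_\lambda|\le CE\lambda^{-2}$. The right-hand side is thus at most
$$CME\ell^\kappa+CME\lambda\ell^{\kappa-1}\le CME(\lambda+b)^\kappa .$$
For the angular derivative the bound is $CMEb(\lambda+b)^{\kappa-1}$.

On the support of $k_E$ we have $|g\circ Y^{-1}-g|\le CM(b+E)^\kappa$. The integral of $|k_E|$ is $O(E)$. For the angular derivative it is at most
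$$Cb\log(1+2E/b)\le CEb(b+E)^{-1}\Lambda(b).$$
Summing over $\lambda$ gives (8) and (9). ∎

We write
$$\Theta(\lambda)=\sup_{0\le t\le T}\operatorname{osc}(\omega(t),\lambda).$$
This function is bounded and nondecreasing.

PROPOSITION 1. *Suppose that for every small $s>0$ there is a $C\Lambda(s)$-regular field $U$ on $\Sigma$ with $|V-U|_*\le Cs\Lambda(s)$. In setting* (B), *suppose also that $\Theta(\lambda)\le C\lambda^\kappa$ for some $\kappa\in(1-\beta,1)$. Then $\omega$ is the only Yudovich solution on $[0,T]$ with datum $\omega_0$.*

*Proof.* Let $\tilde\omega$ be another solution. We show that if the two agree at some time, then they agree on a further interval of fixed length. Call that time $0$, let $X_t$ and $\tilde X_t$ be the flows starting from it, and put
$$E(t)=\sup_zd(X_tz,\tilde X_tz),\qquad N=\Lambda(s).$$

All speeds are bounded. On a short interval independent of $s$ we therefore have $E+s\le1$. On the same interval, particles starting below height $h_0/2$ stay in $\Sigma$, and so do the trajectories of $U$ issuing from their paths. The remaining particles stay in a fixed smaller disc.

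We have $\tilde\omega(t)=\omega(t)\circ Y^{-1}$, where $Y=\tilde X_t\circ X_t^{-1}$. Apply Lemma 3 with $E+s$ in place of $E$. Estimate (8) with $\kappa=0$ gives
$$|\nabla\tilde\psi-\nabla\psi|\le CN(E+s).$$
In (B), estimate (9) gives in addition
$$W|\tilde v_2-v_2|\le C(E+s)\,y_2^{\beta+\kappa-1}\Lambda(sy_2)\le CN(E+s).$$
So in both settings $|\tilde V-U|_*\le CN(E+s)$ on $\Sigma$.

For the particles near the boundary we use (7). For the others, $J$ is smooth, and (i) gives $|\frac d{dt}(\tilde X_t-X_t)|\le CN(E+s)$. Together these yield
$$E(t)\le CN\int_0^te^{CN(t-\tau)}\big(E(\tau)+s\big)\,d\tau .$$
Gronwall's inequality, applied to $(E+s)e^{-CNt}$, gives
$$E(t)\le se^{2CNt}=e^{2Ct}s^{1-2Ct}.$$
Letting $s\to0$, we obtain $E(t)=0$ for $t<1/(2C)$. ∎

*Proof of Theorem* 1. We are in setting (A). Extend $v$ across $y_2=0$, with $v_1$ even and $v_2$ odd. The extension is log-Lipschitz, by (i) and (3). Let $w$ be its convolution in $y$ with a radial mollifier at scale $s$. Then
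$$|w-v|\le Cs\Lambda(s),\qquad|\nabla w|\le C\Lambda(s),\qquad|w_2|\le C\Lambda(s)y_2 .$$
Take $\delta=s^{1/\alpha}$ and $U=w/n$. Since $|m-n|\le Cs$, we have $|V-U|\le Cs\Lambda(s)$. By (2), $|w_2||\nabla n|\le C\Lambda(s)$. Hence $U$ is $C\Lambda(s)$-regular of type (I), and Proposition 1 applies. ∎

Corollary 1 follows from Remark 1.

## 7. Oscillation at the boundary

In this section we prove Theorems 2 and 3. We are in setting (B), with $\omega_0\in C^{0,\gamma}$. The task is to show that $\Theta(\lambda)$ decays faster than $\lambda^{1-\beta}$. We begin with a small exponent and then improve it.

LEMMA 4. *There is $\kappa_0\in(0,\alpha]$, depending on $T$, such that $\Theta(\lambda)\le C\lambda^{\kappa_0}$.*

*Proof.* Let $\lambda$ be small. Take two particles $y,y'$ whose heights and mutual distance are at most $C\lambda$ at some time $t$. By (i) and (ii), their heights are at most $C\lambda^p$ on $[0,t]$. By Lemma 1, along each of them
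$$\dot\sigma=v_1+V_2\,\partial_2\sigma=v_1+O\big(y_2^\beta\Lambda(y_2)\big).$$
Put $q=|\sigma(y)-\sigma(y')|+\lambda^{p\beta}$. We have $\partial_1\sigma=m\ge c$ and $|\sigma(y)-\sigma(y_1,0)|\le Cy_2^\beta$. Hence $|y-y'|\le Cq$ and $q(t)\le C\lambda^{p\beta}$.

By (i), $|\dot q|\le Cq\Lambda(q)$. By (ii), the initial positions are then within a fixed positive power of $\lambda$ of each other. The lemma follows from the Hölder continuity of $\omega_0$. ∎

We shall apply Lemma 3 in two ways.

- We take a rotation for $Y$, with $\mu=dz$ and $g=J\omega$. For $\kappa\le\alpha$, a bound $\Theta(\lambda)\le M\lambda^\kappa$ with $M\ge1$ passes to $J\omega$, with $CM$ in place of $M$.
- We take for $Y$ the flow between two times, with $\mu=J\,dz$ and $g=\omega$.

Extend $\psi$ outside $[0,T]$ so that it is constant in time there, and put
$$N_s=1+(y_2+s)^{\kappa_0}\Lambda(s).$$
For small $s$ and $|\eta|\le s$, Lemma 4 and (8) give
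$$|v(t,y+\eta e_1)-v(t,y)|+|v(t+\eta,y)-v(t,y)|\le CsN_s .\tag{10}$$

Let $v^s$ be the mollification of $v$ in $y_1$ at scale $s$. Then (10) bounds $\partial_1v^s$. The equations (3) express $\partial_2v^s$ in terms of $\partial_1v^s$ and the mollification of the continuous function $m\omega$. Thus $v^s$ is $C^1$ in $y$, and
$$|\nabla v^s|\le CN_s .\tag{11}$$
At a given small height $y_2$, take $s=y_2^2$ and integrate (11) from the boundary. Since $|v-v^s|\le Cs\Lambda(s)$, we obtain
$$|v_2|\le Cy_2 .\tag{12}$$

LEMMA 5. *Let $s$ be small, $M\ge1$ and $0<\kappa<1$. Assume that $\Theta(\lambda)\le M\lambda^\kappa$ for $\lambda\ge s$. Assume also that either $\kappa\le\alpha$, or $v_1\ge c>0$ on $\Sigma$. Put*
$$\Gamma=M\,y_2^\beta\,(y_2+s)^{\kappa-1}\Lambda(sy_2).$$
*Then there is a field $U$ with*
$$|U_2|\le Cy_2,\qquad|V-U|_*\le Cs\big(\Lambda(s)+\Gamma\big),$$
*which is $L$-regular on any subset of $\Sigma$, with $L=C\sup(N_s+\Gamma)$ taken over that subset.*

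*Proof. Case $\kappa\le\alpha$.* Let $m_s(y)=m(y+is)$ and
$$U=\left(\frac{v_1^s}{m},\ \frac{v_2^s}{m_s}\right).$$
Estimate (9), applied to rotations, gives
$$W|\partial_1v_2^s|\le C\Gamma,\qquad W|v_2-v_2^s|\le Cs\Gamma .$$
By (2),
$$|\nabla m_s|+s^{-1}|m-m_s|\le C(y_2+s)^{\alpha-1}.$$
In $\nabla U_2$ and $V_2-U_2$ these quantities are multiplied by $v_2^s$ or $v_2$, which are $O(y_2)$ by (12). The product $y_2(y_2+s)^{\alpha-1}$ is bounded. It is also at most $C\Gamma/W$, because $\kappa\le\alpha$. Together with (10) and (11), this proves the assertions, with $U$ of type (I).

*Case $v_1\ge c$.* Let $\varphi$ be the mollification of $\psi$ in $t$ at scale $s$, and in $y_1$ at the smaller scale $\varepsilon=s^{2/\beta}$. Put $w=\nabla^\perp\varphi$ and $U=w/m$. Averaging preserves the bounds $w_1\ge c$ and $|w_2|\le Cy_2$.

By (10) and (11), and since $N_\varepsilon\le CN_s$,
$$|\nabla w|+|\partial_tw_1|\le CN_s .$$
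Estimate (9), applied to the flow, gives
$$W|v_2(t+\eta,y)-v_2(t,y)|\le Cs\Gamma\qquad(|\eta|\le s).$$
Hence $W|\partial_tw_2|\le C\Gamma$, and $U$ is of type (II). The same bounds show that the mollification in time changes $v$ by at most $Cs(\Lambda(s)+\Gamma)$ in the norm $|\cdot|_*$.

The mollification in $y_1$ changes $v_1$ by $O(\varepsilon\Lambda(\varepsilon))$ and $v_2$ by $O(\min(y_2,\varepsilon\Lambda(\varepsilon)))$. In the norm $|\cdot|_*$ this is at most $C(\varepsilon\Lambda(\varepsilon))^\beta\le Cs$. ∎

Suppose that the hypotheses of Lemma 5 hold for all small $s$, with a fixed $M$ and with $\kappa>1-\beta$. Then $N_s+\Gamma\le C\Lambda(s)$ on all of $\Sigma$, and Proposition 1 gives uniqueness. It is therefore enough to prove
$$\Theta(\lambda)\le C\lambda^\kappa\quad\text{for some }\kappa>1-\beta.\tag{13}$$
In Theorem 2 we have $1-\beta<\alpha$, so the exponent in (13) can be lowered to satisfy $\kappa\le\alpha$. In Theorem 3 the case $\omega_0=0$ is trivial by (ii). Otherwise we may assume $\omega_0\ge0$, after a reflection, and (iii) gives $v_1\ge c$.

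The next lemma passes information from larger scales to smaller ones.

LEMMA 6. *Under the hypotheses of Lemma 5, suppose that $0<h\le s$ and*
$$Mh^\beta s^{\kappa-1}\Lambda(h)\le1 .\tag{14}$$
*Then $\Theta(h)\le C\big(s\Lambda(s)\big)^\gamma$.*

*Proof.* Take two particles with $b\le h$ and mutual distance at most $h$ at time $t$. Both $V_2$ and $U_2$ are $O(y_2)$. Hence these particles, and all the trajectories of $U$ needed in (7), remain at heights $O(h)$ on $[0,t]$.

At such heights $N_s\le C$, because $h\le s$, and $\Gamma\le C$ by (14). Thus $L\le C$ and $|V-U|_*\le Cs\Lambda(s)$ there. Apply (7) backward from time $t$ to time $0$. The initial positions are at distance at most $C(h+s\Lambda(s))$, and we conclude by the Hölder continuity of $\omega_0$. ∎

*Proof of Theorem* 2 *and of Theorem* 3(a), (b). Let $\kappa_*$ be the supremum of the exponents $\kappa<1$ for which $\Theta(\lambda)=O(\lambda^\kappa)$. By Lemma 4, $\kappa_*>0$. Suppose that (13) fails, so that $\kappa_*\le1-\beta$.

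Take $0<\kappa<\kappa_*$ and $0<p<\beta/(1-\kappa)$. Then $p<1$, and in Theorem 2 also $\kappa<\alpha$. For small $h$, condition (14) holds with $s=h^p$. Lemma 6 gives
$$\Theta(h)\le C\big(h^p\Lambda(h)\big)^\gamma,$$
so $\kappa_*\ge p\gamma$. Letting $p$ and $\kappa$ increase to their limits, we find
$$\kappa_*(1-\kappa_*)\ge\beta\gamma .\tag{15}$$

If $\alpha\ge1/4$, then $\kappa_*\le1-\beta\le1/2$. The left side of (15) is at most $\beta(1-\beta)<\beta\gamma$, a contradiction. If $8\alpha\gamma>1$, the right side of (15) exceeds $1/4$, which is again a contradiction. Hence (13) holds for every $T$. ∎

*Proof of Theorem* 3(c). By (12), the height of a particle near the boundary changes by a bounded factor on $[0,T]$. So $\omega(t)$ differs from the boundary value of $\omega_0$ by $O(b^\gamma)$. Therefore $\Theta(\lambda)\le C\lambda^\gamma$, which gives (13). ∎

*Proof of the first assertion of Theorem* 3. We take $T\le1$. The constants in Lemmas 4–6 may then be chosen as for $T=1$.

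Fix $\kappa\in(1-\beta,\gamma)$, and choose $M\ge1$ with $\operatorname{osc}(\omega_0,\lambda)\le\frac12M\lambda^\kappa$ for all $\lambda$. Choose $s_0$ so small that Lemma 6 is available for $s\le s_0$ and, with its constant $C$,
$$Ms^{\beta+\kappa-1}\Lambda(s)\le1,\qquad C\big(s\Lambda(s)\big)^\gamma\le M(s/2)^\kappa\qquad(0<s\le s_0).$$
Particles have bounded speed, so $\|\omega(t)-\omega_0\|_\infty\le Ct^\gamma$. For $T=T_0$ small enough, it follows that $\Theta(\lambda)\le M\lambda^\kappa$ for $\lambda\ge s_0$.

Suppose that this bound holds for $\lambda\ge s$, where $s\le s_0$. Lemma 6 with $h=s$ gives $\Theta(s)\le M(s/2)^\kappa$. Since $\Theta$ is nondecreasing, the bound holds for $\lambda\ge s/2$. By induction it holds for all $\lambda>0$. This is (13) on $[0,T_0]$. ∎

## 8. Scope of the results

The sign of the vorticity enters Theorem 3 only through (iii). The proof of its first assertion therefore applies to any $\omega_0\in C^{0,\gamma}$, $\gamma>1-2\alpha$, whose velocity vanishes nowhere on $\partial\Omega$. By (10), that property persists for a short time.

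The results do not cover all data when $\alpha<1/2$. In that range, merely bounded vorticity is treated only under Definition 1. For $\alpha\le1/8$ and general smooth data of one sign, we obtain uniqueness only for a short time. It continues for as long as (13) holds, but the iteration leading to (15) no longer guarantees (13). We do not claim that the exponents $1-2\alpha$, $1/3$ and $1/8$ are optimal.
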